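\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{expl}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\newcommand{\hvol}{\widehat{\vol}}

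\begin{document}

\title[A gap for the volume of K-semistable Fano varieties]{A gap in the local-to-global volume inequality for K-semistable Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu proved that the volume of a K-semistable $\bQ$-Fano $n$-fold is at most $(1+1/n)^n$ times the local volume at any point. We classify the equality case, and show that in every other case the inequality can be improved by a multiple of an explicit power of the local volume. No assumption on the singularities is needed, and examples show that the improvement cannot be made uniform. At a point resolved by a single Fano manifold of Picard number one and stability threshold at least $4$, we replace $(1+1/n)^n$ by the optimal constant $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $\bQ$-Fano variety of dimension $n\geq 2$, that is, a complex projective klt variety with $-K_X$ ample. If $X$ is K\"ahler-Einstein, then it is K-polystable \cite{ber16}, hence K-semistable. Fujita \cite{fuj18} proved that K-semistability forces $((-K_X)^n)\leq (n+1)^n$. Liu \cite[Theorems 2 and 21]{liu18} refined this to
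\begin{equation}\label{liu}
 ((-K_X)^n)\leq\Big(1+\frac1n\Big)^n\hvol(p,X)\qquad\text{for every closed point }p\in X.
\end{equation}
Here the local volume $\hvol(p,X)$ is the infimum of Li's normalized volume \cite{li18} over the valuations centered at $p$, or equivalently of $\lct^n\cdot\mult$ over the $\fm_p$-primary ideals. The inequality was extended to pairs in \cite{ll19} and to arbitrary polarizations in \cite{bj20}.

For smooth $X\not\cong\bP^n$, Li and Miao \cite{lm25} lowered the constant in \eqref{liu} to $2$. For singular $X$, progress has come from bounding the local volume. The recent proof of the ordinary double point gap conjecture \cite{oai26}, inserted into \eqref{liu}, gives
\begin{equation}\label{odp}
 ((-K_X)^n)\leq 2\Big(\frac{n^2-1}{n}\Big)^n .
\end{equation}
Equality in \eqref{liu} was described in \cite[Lemma 33]{liu18}, assuming that $X$ is K-polystable and that the local volume is computed by a divisor.

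Our first result improves the comparison \eqref{liu} itself, at every point. By a \emph{prime blow-up} of $p$ we mean a projective birational morphism $\pi:Y\to X$ from a normal variety whose exceptional locus is a prime divisor $E$, with $\pi(E)=p$ and $-E$ ample over $X$.

\begin{thm}\label{mainthm}
For each $n\geq2$ there is a constant $c_n>0$ with the following property. Put $N=9n^2(n+1)$. Let $X$ be a K-semistable $\bQ$-Fano variety of dimension $n$, and let $p\in X$ be a closed point. Then exactly one of the following holds.
\begin{enumerate}
\item There is a prime blow-up $\pi:Y\to X$ of $p$ such that $A_X(E)=n$ and $\pi^*(-K_X)-(n+1)E$ is nef. In this case \eqref{liu} is an equality.
\item We have
\begin{equation}\label{gap}
 ((-K_X)^n)\leq\Big(1-c_n\,\hvol(p,X)^{N}\Big)\Big(1+\frac1n\Big)^n\hvol(p,X).
\end{equation}
\end{enumerate}
\end{thm}

Three comments are in order.
\begin{itemize}
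\item The boundedness theorems of Jiang \cite{jia20} and Xu and Zhuang \cite{xz24} show that a positive defect in \eqref{liu} is bounded below by \emph{some} function of $n$ and $\hvol(p,X)$. They give no rate as the local volume tends to $0$. Theorem \ref{mainthm} gives a polynomial rate.
\item A power of the local volume is the right form for the gap. Example \ref{nogap} gives threefolds whose relative defect is positive and of order $\hvol(p,X)^2$. We do not expect our value of $N$ to be optimal.
\item The minimizing valuation at $p$ may have any rational rank. That it is divisorial when the defect is small is part of the conclusion.
\end{itemize}

In case (1) we can describe $X$. This removes both assumptions from \cite[Lemma 33]{liu18}.

\begin{thm}\label{equality}
Let $X$ be a K-semistable $\bQ$-Fano variety for which \eqref{liu} is an equality at $p$. Then $\hvol(p,X)$ is computed by a Koll\'ar component $E$ with $A_X(E)=n$. Moreover, $X$ has a test configuration whose central fiber is the projective cone $\Proj\,(\gr_E\cO_{X,p})[z]$, where $\deg z=1$. If $X$ is K-polystable, it is isomorphic to this cone.
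\end{thm}

\begin{cor}\label{cor}
Let $X$ be a K-semistable $\bQ$-Fano variety of dimension $n$.
\begin{enumerate}
\item If $\hvol(p,X)$ is not computed by a prime divisor of log discrepancy $n$, then \eqref{gap} holds. This applies to ordinary double points, and to quotient singularities $\bC^n/G$ where $G$ acts freely in codimension one and contains a nontrivial scalar.
\item If $X$ is singular, then the inequality \eqref{odp} is strict.
\end{enumerate}
\end{cor}

One would like to know the best constant in \eqref{liu} for a given singularity. We determine it for the following class. Here $\delta$ is the stability threshold.

\begin{thm}\label{two}
Let $X$ be a K-semistable $\bQ$-Fano variety. Suppose that $p\in X$ has a prime blow-up $Y\to X$ such that $Y$ is smooth along $E$, and $E$ is a Fano manifold of Picard number one with $\delta(E)\geq4$. Then
\[
 ((-K_X)^n)\leq 2\,\hvol(p,X).
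\]
\end{thm}

Nothing is assumed about the other singularities of $X$. The theorem applies, for instance, to the hypersurface singularities $y^2=f(z_1,\dots,z_n)$, where $f$ is a smooth form of degree $2k$ and $7n/8\leq k<n$. For each of them the constant $2$ is attained (Examples \ref{double} and \ref{covers}).

We expect the best constant to be $2$ for ordinary double points as well, and more generally that \eqref{odp} can be replaced by $((-K_X)^n)\leq4(n-1)^n$, the volume of an intersection of two quadrics. We do not prove this.
\medskip

To prove Theorem \ref{mainthm}, we first show that a small defect produces an anticanonical $\bQ$-divisor whose large multiples have an isolated non-klt point at $p$. This uses the refinement of Abban and Zhuang \cite{az22}, applied to the almost K-semistable Koll\'ar components of \cite{xz24}. Nadel vanishing then lifts jets at $p$ to global sections; a related lifting argument appears in \cite{oai26}. It follows that the values of a nearly minimizing valuation are very close to rational numbers of small denominator. We round the valuation to a prime divisor of controlled log discrepancy, and apply a variant of Koll\'ar's effective base point freeness \cite{kol93}.
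\medskip

Section \ref{prelim} collects estimates for restricted volumes and consequences of vanishing theorems. Section \ref{pf} proves Theorem \ref{mainthm}. Section \ref{maxvol} treats the equality case and gives the examples with small defect. Section \ref{cones} proves Theorem \ref{two} and its sharpness.

\subsection*{Notation}
We work over $\bC$ and follow \cite{kol13}. Throughout, $X$ is a K-semistable $\bQ$-Fano variety of dimension $n\geq2$ and $p\in X$ is a closed point. We put
\[
 L=-K_X,\qquad V=(L^n),\qquad \theta=\frac{\hvol(p,X)}{n^n},\qquad \gamma=1-\frac{V}{(n+1)^n\theta}.
\]
Thus \eqref{liu} says that the \emph{defect} $\gamma$ is nonnegative. A divisorial valuation is a positive multiple of some $\ord_E$. For a valuation $u$ centered at $p$, we write $\fa_{\lambda}(u)$ and $\fa_{>\lambda}(u)$ for the ideals where $u\geq\lambda$ and $u>\lambda$. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ depending only on $n$.

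\section{Preliminaries}\label{prelim}

\subsection{K-semistability and local volumes}

Let $(Z,\Delta)$ be a log Fano pair of dimension $d$, and let $M=-K_Z-\Delta$. For a prime divisor $B$ over $Z$, put $S(B)=(M^d)^{-1}\int_0^\infty\vol(M-tB)\,dt$. The stability threshold is $\delta(Z,\Delta)=\inf_B A_{Z,\Delta}(B)/S(B)$. The pair is K-semistable if and only if $\delta\geq1$ \cite{fuj19,li17}. By \cite[Theorems A and D]{bj20},
\begin{equation}\label{bj}
 \alpha(Z,\Delta)\geq\frac{\delta(Z,\Delta)}{d+1},\qquad \delta(Z,\Delta)^d\,(M^d)\leq(d+1)^d .
\end{equation}

The normalized volume of a valuation is $\hvol(u)=A_X(u)^n\vol(u)$. The exceptional divisor $E$ of a prime blow-up is a \emph{Koll\'ar component} if $(Y,E)$ is plt near $E$. Adjunction then gives a log Fano pair $(E,\Delta_E)$. We use the following facts.
\begin{enumerate}
\item[(F1)] The local volume has a minimizer, unique up to scaling \cite{blu18,xz21}. A prime divisor is a minimizer if and only if it is a K-semistable Koll\'ar component \cite{blu18,lx20}.
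\item[(F2)] There are Koll\'ar components $F$ over $p$ with $\delta(F,\Delta_F)\geq1/2$ and with $\hvol(\ord_F)$ arbitrarily close to $\hvol(p,X)$. See \cite[Theorem 2.17]{xz24} or \cite[Proposition 3.2]{han26}.
\item[(F3)] At a klt point $y$ of an $n$-fold $Y$, every $\bQ$-Cartier Weil divisor has Cartier index at most $n^n/\hvol(y,Y)$. This follows from the finite degree formula \cite[Theorem 1.3]{xz21} and the bound $\hvol\leq n^n$ \cite[Theorem 1.6]{lx19}.
\end{enumerate}

\subsection{Restricted volumes}\label{restr}

Let $E\subset Y$ be a Koll\'ar component over $p$. Put $A=A_X(E)$ and $H=-E|_E$, so that $-K_E-\Delta_E\sim_\bQ AH$ and $\vol(\ord_E)=(H^{n-1})$. Let $L_t=\pi^*L-tE$, and let $T$ be the largest $t$ for which $L_t$ is pseudo-effective.

For $0<t<T$, the class $L_t$ is the sum of an ample class and an effective divisor not containing $E$. Define $g(t)$ by
\[
 \vol_{Y|E}(L_t)=t^{n-1}(H^{n-1})\,g(t)\quad(0<t<T),\qquad g(t)=0\quad(t\geq T).
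\]
By \cite{lm09}, on $(0,T)$ we have $\frac{d}{dt}\vol(L_t)=-n\vol_{Y|E}(L_t)$, and $t\,g(t)^{1/(n-1)}$ is positive and concave. Hence $g$ is non-increasing. Also $g\leq1$. Integrating, and using $S(E)\leq A$, we get
\begin{align}
 V&=n(H^{n-1})\int_0^\infty t^{n-1}g(t)\,dt,\label{mass}\\
 (b-A)V&\leq n(H^{n-1})\int_0^\infty(b-t)\,t^{n-1}g(t)\,dt\qquad\text{for all real }b.\label{moment}
\end{align}

For rational $t\in(0,T)$ and sufficiently divisible $k$, let $W_{k,t}$ be the image of $H^0(Y,kL_t)$ in $H^0(E,ktH)$. For a prime divisor $B$ over $E$, put
\[
 \nu_t(B)=\inf_k\frac1k\ord_B(W_{k,t}).
\]
This is a convex function of $t$. Below, $S(B)$ is computed on $(E,\Delta_E)$.

\begin{lem}\label{tail}
Let $t\in(0,T)$ be rational, and put $y=(A/t)\,\nu_t(B)$.
\begin{enumerate}
\item If $y\geq\sigma S(B)$ with $0<\sigma\leq1$, then $g(t)\leq1-\sigma^{n-1}/e$.
\item If $y\geq2S(B)$, then $g(t)\leq1/4$.
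\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi(x)=\vol(AH-xB)/\vol(AH)$ and $S=S(B)$. Then $g(t)\leq\phi(y)$. The function $1-\phi$ is the distribution function of the first coordinate on an Okounkov body of dimension $n-1$. That coordinate has mean $S$, and it has minimum $0$ because $H$ is ample.

By Brunn-Minkowski, $(1-\phi)^{1/(n-1)}$ is concave on $[0,\infty)$. Gr\"unbaum's inequality \cite{gru60} gives $1-\phi(S)\geq(1-1/n)^{n-1}\geq1/e$. This proves (1).

The function $\phi$ is log-concave and $\phi(0)=1$. If $\phi(2S)>1/4$, then
\[
 S\geq\int_0^{2S}4^{-x/(2S)}\,dx=\frac{3S}{2\log4}>S,
\]
which is absurd. This proves (2).
\end{proof}

\begin{lem}\label{adj}
Let $t\in(0,T)$ and $\lambda>0$ be rational. Suppose that $\lambda\nu_t(B)\leq\frac12A_{E,\Delta_E}(B)$ for all $B$. Then there is an effective $D_Y\sim_\bQ L_t$, not containing $E$, such that $(Y,E+\lambda D_Y)$ is plt near $E$.
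\end{lem}

\begin{proof}
The base ideals of the $W_{k,t}$ form a graded sequence. Its log canonical threshold is $\inf_BA_{E,\Delta_E}(B)/\nu_t(B)\geq2\lambda$; see \cite{jm12,bj20}. Take $k>\lambda$ sufficiently divisible, and let $kD_Y\in|kL_t|$ be general. Then $(E,\Delta_E+\lambda D_Y|_E)$ is klt. Now apply inversion of adjunction \cite[Theorem 4.9]{kol13}.
\end{proof}

The next observation is in the spirit of \cite{lz18}.

\begin{lem}\label{conic}
Let $Z$ be a normal projective $n$-fold, $E\subset Z$ a $\bQ$-Cartier prime divisor, and $P$ a semiample $\bQ$-divisor with $(P^n)=0$ and $(P^{n-1}\cdot E)>0$. If $-(K_Z+E)\sim_\bQ P+bE$ with $b>0$, then $b=1$.
\end{lem}

\begin{proof}
The divisor $P$ defines a fibration of relative dimension one. A general fiber $C$ is a smooth curve in the smooth locus of $Z$, and $(E\cdot C)$ is a positive integer. We have $-\deg K_C=(1+b)(E\cdot C)>0$. So the left side is $2$, and $(E\cdot C)=b=1$.
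\end{proof}

\subsection{Consequences of vanishing theorems}

\begin{lem}\label{nadel}
Let $Z$ be a normal projective $\bQ$-Gorenstein variety, and let $z\in Z$ be a closed point. Let $M$ be a $\bQ$-Cartier Weil divisor that is Cartier at $z$. Let $\Gamma\geq0$ be a $\bQ$-divisor such that $M-K_Z-\Gamma$ is ample and $(Z,\Gamma)$ is klt on a punctured neighborhood of $z$. Then, for every divisorial valuation $u$ centered at $z$, the map
\[
 H^0(Z,M)\longrightarrow\cO_{Z,z}/\fa_{>u(\Gamma)-A_Z(u)}(u)
\]
given by a local trivialization of $M$ is surjective.
\end{lem}

\begin{proof}
Take a log resolution $\rho:Z'\to Z$, and put
\[
 \cJ=\rho_*\cO_{Z'}\big(K_{Z'}+\lceil\rho^*(M-K_Z-\Gamma)\rceil\big)\subset\cO_Z(M).
\]
Kawamata-Viehweg vanishing gives $H^1(Z,\cJ)=0$. Near $z$, the sheaf $\cJ$ is the multiplier ideal of $(Z,\Gamma)$. So the stalk of $\cO_Z(M)/\cJ$ at $z$ is a direct summand of the space of global sections of this quotient, and $H^0(Z,M)$ surjects onto it. Finally, every $f\in\cJ_z$ satisfies $u(f)>u(\Gamma)-A_Z(u)$.
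\end{proof}

\begin{lem}\label{indep}
Let $F$ be a Koll\'ar component over $p$ with $\delta(F,\Delta_F)\geq1/2$, and let $v=(n/A_X(F))\ord_F$. There are $h_1,\dots,h_n\in\fm_p$ with $v(h_i)\lesssim1/\theta$ whose initial forms in $\gr_F\cO_{X,p}$ are algebraically independent.
\end{lem}

\begin{proof}
Put $A=A_X(F)$ and $R=\gr_F\cO_{X,p}$. Then $C=\Spec R$ is the orbifold cone over $(F,\Delta_F)$ with polarization $-F|_F$; see \cite{kol04,lx20}. Let $\bar C=\Proj R[z]$, and let $D_\infty$ be its divisor at infinity. We have
\[
 H^0(\bar C,kD_\infty)=R_{\leq k},\qquad(D_\infty^n)=\vol(\ord_F),\qquad-K_{\bar C}\sim_\bQ(A+1)D_\infty.
\]

We first bound multiplicities. Let $h\in R$ have top homogeneous part $h_k$, of degree $k>0$. By \eqref{bj}, $\alpha(F,\Delta_F)\geq1/(2n)$. The divisor of $h_k$ on $F$ has class $(k/A)(-K_F-\Delta_F)$. Hence $(C,c\dv h_k)$ is klt for $c<A/(2nk)$. The $\bG_m$-action degenerates $h$ to $h_k$ while moving any given point to the vertex. So $(C,c\dv h)$ is klt as well. Thus $h$ has multiplicity at most $2n^2k/A$ at every smooth point of $C$.

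Put $M=(A/n)D_\infty$. Then $(M^n)=\vol(v)\geq\theta$. Effective divisors $\bQ$-linearly equivalent to $M$ have multiplicity at most $2n$ at smooth points of $C$. Ambro and Ito \cite{ai20} proved that the volume is at most $n!$ times the product of the $n$ successive minima at a very general point $q$. The largest of these is the supremum of the multiplicities at $q$, and the smallest is the Seshadri constant. Therefore
\[
 \epsilon_q(M)\geq\frac{\theta}{n!\,(2n)^{n-1}} .
\]

Let $k=\lfloor(n+1)/\epsilon_q(D_\infty)\rfloor$. There is an effective $\Gamma\sim_\bQ(k+1)D_\infty$ with multiplicity $n+1$ at $q$ that is klt on a punctured neighborhood of $q$. By Lemma \ref{nadel}, $R_{\leq k}$ surjects onto $\cO_{C,q}/\fm_q^2$. So it contains $n$ algebraically independent elements, which we may choose homogeneous. Their $v$-values are at most $nk/A\leq(n+1)/\epsilon_q(M)\lesssim1/\theta$.
\end{proof}

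The next lemma follows the method of \cite{kol93}. We need a bound in terms of the largest local Cartier index, since the global index may be much larger.

\begin{lem}\label{free}
Let $\pi:Y\to X$ be a prime blow-up of $p$ with $Y$ klt. Suppose that $E$ has Cartier index at most $I$ at every point. Then for each $y\in E$ there are a positive integer $j\lesssim I^3$ and $h\in\fa_j(\ord_E)$ such that the divisor $\dv_Y(h)-jE$ does not contain $y$.
\end{lem}

\begin{proof}
Replace $X$ by an affine neighborhood of $p$, and write $\fa_j=\fa_j(\ord_E)$. Let $Z_J\subset E$ be the intersection of the supports of the divisors $\dv_Y(h)-jE$, for $1\leq j\leq J$ and $0\neq h\in\fa_j$. We show that no component $Z$ of $Z_J$ lies in $Z_{J'}$, where $J'=nJ+4nI^3$. Applying this $n$ times, starting with $J=1$, proves the lemma.

Let $\eta$ be the generic point of $Z$, and let $d\leq I$ be the index of $E$ at $\eta$. For sufficiently divisible $k$, let $\fb$ be the ideal generated by the equations of the Cartier divisors $(k/j)(\dv_Y(h)-jE)$ with $j\leq J$. Put $c=k\lct_\eta(\fb)$. On the index one cover of $E$ near $\eta$, these equations are $(k/j)$-th powers of non-units. A maximal ideal on a klt $n$-fold has threshold at most $n$. Hence $c\leq nJ$.

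Take a log resolution $\rho:Y'\to Y$ of $(Y,E,\fb)$, with $\fb\cO_{Y'}=\cO_{Y'}(-kF)$. Then $-\rho^*E-F$ is nef over $X$. By tie breaking, we find a rational $c'\in(0,c]$ and a small effective $\bQ$-divisor $P$, with $-\rho^*E-P$ ample over $X$, such that
\[
 \Xi=K_{Y'}-\rho^*K_Y-c'F-P
\]
has the following properties. Together with $\rho^*E$, it is supported on a simple normal crossing divisor $\sum F_i$. One component $F_0$ has coefficient $-1$ and image $Z$. Every other component whose image contains $\eta$ has coefficient greater than $-1$.

For $j$ divisible by $d$, put $\Lambda_j=\Xi-K_{Y'}-j\rho^*E$ and
\[
 M_j=\lceil\Xi-j\rho^*E\rceil+F_0=K_{Y'}+F_0+\lceil\Lambda_j\rceil .
\]
The coefficient of $F_0$ in $\Lambda_j$ is an integer. Since $K_Y\equiv_X(A_X(E)-1)E$, the divisor $\Lambda_j$ is ample over $X$ for $j\geq c+2$. For such $j$, Kawamata-Viehweg vanishing shows that $H^0(Y',M_j)\to H^0(F_0,M_j)$ is surjective and that $h^0(F_0,M_j)=\chi(F_0,M_j)$.

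We have $\rho_*M_j\leq-jE$. So a section of $M_j$ that is nonzero on $F_0$ is a function $h\in\fa_j$ with $\ord_{F_0}(h)=j\ord_{F_0}(E)$. Then $\dv_Y(h)-jE$ does not contain $\eta$. It therefore suffices to find $j\in[c+2,J']$, divisible by $d$, with $\chi(F_0,M_j)\neq0$.

Put $\chi(l)=\chi(F_0,M_{dl})$. The divisor $\lceil\Xi\rceil+F_0$ does not contain $F_0$ and is effective over $\eta$. As $-E|_Z$ is ample, $\chi(l)>0$ for sufficiently large and divisible $l$. Now write
\[
 M_{dl}=\Xi+F_0-dl\,\rho^*E+\sum e_i(l)F_i,\qquad0\leq e_i(l)<1.
\]
If several $F_i$ pass through a point $y'$, the corresponding $e_i(l)$ have a common period at most $I$, namely the index of $E$ at $\rho(y')$. If they have no common point, their intersection product vanishes. By Riemann-Roch, $\chi(l)$ is thus a sum of terms $l^b\psi(l)$, with $b<n$ and $\psi$ periodic of period at most $I$.

Consequently $\chi$ satisfies the linear recurrence with characteristic polynomial $\prod_{q\leq I}(x^q-1)^n$. This polynomial has degree at most $nI^2$ and nonzero constant term. So $\chi$ cannot vanish at $nI^2$ consecutive integers, and we find $j\leq c+2+I(nI^2+1)\leq J'$.
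\end{proof}

\section{Proof of the main theorem}\label{pf}

\subsection{Isolating the point}

\begin{prop}\label{isolate}
There is $a_n>0$ with the following property. Let $\epsilon\in(0,1/2]$ be rational, and suppose that $\gamma<a_n\epsilon^{n+1}$. Then there are a Koll\'ar component $F$ over $p$ with $\delta(F,\Delta_F)\geq1/2$ and an effective $D\sim_\bQ L$ such that, for $v=(n/A_X(F))\ord_F$:
\begin{enumerate}
\item $v(D)=n+1-\epsilon$;
\item $(X,\epsilon^{-1}D)$ is klt on a punctured neighborhood of $p$, and $(X,\frac{n}{n+1}D)$ is klt near $p$;
\item $v(s)\leq m(n+1+\epsilon)$ for all $m>0$ and all nonzero $s\in H^0(X,mL)$.
\end{enumerate}
\end{prop}

\begin{proof}
By (F2), choose $F$ so that $V>(1-a_n\epsilon^{n+1})(n+1)^n\vol(v)$. Use the notation of Section \ref{restr} for $F$, and put $\tilde g(\tau)=g(A\tau/n)$. Then \eqref{moment} with $b=(n+1)A/n$ gives
\begin{equation}\label{defect}
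 \int_0^{n+1}(n+1-\tau)\tau^{n-1}(1-\tilde g)\,d\tau+\int_{n+1}^\infty(\tau-n-1)\tau^{n-1}\tilde g\,d\tau\lesssim a_n\epsilon^{n+1}.
\end{equation}
As $\tilde g$ is non-increasing, $1-\tilde g(n+1-\epsilon)\lesssim a_n\epsilon^{n-1}$. Put $t=(n+1-\epsilon)A/n$. For $a_n$ small we get $g(t)>1-(\epsilon/8)^{n-1}/e$. Thus $t<T$. By Lemma \ref{tail}(1), every prime divisor $B$ over $F$ satisfies
\[
 \nu_t(B)\leq\frac tA\cdot\frac\epsilon8\,S(B)\leq\frac\epsilon2A_{F,\Delta_F}(B).
\]
Apply Lemma \ref{adj} with $\lambda=1/\epsilon$, and put $D=\pi_*D_Y$. Since $\ord_F(D)=t$ and $\frac n{n+1}t<A$, statements (1) and (2) follow.

If (3) fails, then $\tau\,\tilde g(\tau)^{1/(n-1)}$ is positive and concave on $[n,n+1+\epsilon]$. Since $\tilde g(n)\geq1/2$, we have $(n+1+\epsilon-\tau)^{n-1}\lesssim\tilde g(\tau)$ on this interval. The second integral in \eqref{defect} is then at least a dimensional constant times $\epsilon^{n+1}$. This is impossible for $a_n$ small.
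\end{proof}

\subsection{Rounding a valuation}

The Koll\'ar component $F$ above may have arbitrarily large log discrepancy. We will replace it using the following lemma, which is a quantitative form of the continuity of roots over a valued field.

Let $s_0,\dots,s_n\in H^0(X,mL)$ be sections such that the ratios $f_i=s_i/s_0$, $1\leq i\leq n$, are algebraically independent. The extension $\bC(X)/\bC(f_1,\dots,f_n)$ has degree at most $m^nV$. For $\lambda\in\bQ_{>0}^n$, let $\Sigma_\lambda$ be the set of extensions to $\bC(X)$ of the monomial valuation that gives $f_i$ weight $\lambda_i$. It is a finite set of divisorial valuations.

\begin{lem}\label{round}
\begin{enumerate}
\item Every $u\in\Sigma_\lambda$ satisfies $A_X(u)\leq\sum_{i=0}^nu(\dv s_i)$.
\item For every effective $\Gamma\sim_\bQ L$ and all $\lambda,\lambda'\in\bQ_{>0}^n$,
\[
 \min_{u\in\Sigma_{\lambda'}}A_{X,\Gamma}(u)\leq\min_{u\in\Sigma_{\lambda}}A_{X,\Gamma}(u)+2(n+1)m^nV\max_i|\lambda_i-\lambda_i'|.
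\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega=\bigwedge_idf_i/f_i$ and $\Theta=-\dv_X(\omega)$. The poles of $\omega$ are at most simple and lie in the zero sets of the $s_i$. Hence $\Theta\leq\sum_{i=0}^n\dv s_i$. The form $\omega$ has a simple pole along every toric divisor of $\bC(f_1,\dots,f_n)$. By the ramification formula, the same is true along the divisor of any $u\in\Sigma_\lambda$. This means that $A_X(u)=u(\Theta)$, and proves (1).

For (2), choose $k>0$ and $h\in\bC(X)^*$ with $\dv h=k(\Gamma-\Theta)$. Then $A_{X,\Gamma}(u)=-u(h)/k$ on every $\Sigma_\lambda$. Let $\sum_ja_j(f_1,\dots,f_n)h^j=0$ be the irreducible equation of the image of
\[
 X\dashrightarrow\bP^n\times\bP^1,\qquad x\mapsto\big([s_0:\dots:s_n],\,h\big).
\]
The two components of this map are given by subsystems of $|mL|$ and $|k(n+1)mL|$. Intersecting the image with a general line times a point, we get
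\[
 \deg a_j\leq\big((mL)^{n-1}\cdot k(n+1)mL\big)=k(n+1)m^nV.
\]
Write $v_\lambda$ for the monomial valuation. We have $a_0\neq0$, and the Newton polygon gives
\[
 \max_{u\in\Sigma_\lambda}u(h)=\max_{j\geq1,\ a_j\neq0}\frac{v_\lambda(a_0)-v_\lambda(a_j)}{j}.
\]
Since $|v_\lambda(a_j)-v_{\lambda'}(a_j)|\leq\deg a_j\cdot\max_i|\lambda_i-\lambda'_i|$, statement (2) follows.
\end{proof}

\subsection{Proofs}

\begin{prop}\label{main}
There is $b_n>0$ such that, if $\gamma<b_n\theta^N$, then $p$ has a prime blow-up $\pi:Y\to X$ with $Y$ klt and with $\pi^*L-(1+\frac1n)A_X(E)E$ nef.
\end{prop}

\begin{proof}
Put $Q=1/\theta\geq1$. Let $\kappa>0$ be a sufficiently small constant depending only on $n$. The constants implicit in $\lesssim$ below do not depend on $\kappa$. Fix a rational number
\[
 \epsilon\in\big[\tfrac\kappa2Q^{-9n^2},\ \kappa Q^{-9n^2}\big].
\]
For $b_n$ small, Proposition \ref{isolate} provides $F$, $v$ and $D$. We may also assume $\gamma\leq1/2$. Then \eqref{liu} and (F3) show that $K_X$ has index at most $2Q$ at every point of $X$. Let $r$ be its index at $p$.

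\medskip
\emph{Step 1. Lifting jets.} Let $u$ be a divisorial valuation centered at $p$, with $A_X(u)=n$ and $u(D)\geq n+1-\epsilon'$ for some $\epsilon'\geq\epsilon$. Let $m\geq0$ be a multiple of $r$ with $(m+1)\epsilon'\leq1/4$. We claim that
\begin{equation}\label{lift}
 H^0(X,mL)\longrightarrow\cO_{X,p}/\fa_{>m(n+1)+1/2}(u)\quad\text{is surjective.}
\end{equation}
Indeed, $\Gamma=\big(m+1-\frac1{4(n+1)}\big)D$ is klt on a punctured neighborhood of $p$, and $u(\Gamma)-n\geq m(n+1)+1/2$. So Lemma \ref{nadel} applies.

Take $u=v$ and use Proposition \ref{isolate}(3). If $r\mid m$ and $(m+1)\epsilon\leq1/4$, we see that
\begin{equation}\label{window}
 v\text{ takes no value in }\big(m(n+1)+m\epsilon,\ m(n+1)+\tfrac12\big]\text{ on }\cO_{X,p}.
\end{equation}
For $m=0$, this says that all positive values exceed $1/2$.

\medskip
\emph{Step 2. The values of $v$ are almost rational.} Let $0<\lambda\lesssim Q$ be a value of $v$ on $\cO_{X,p}$. We find $\lambda'\in\bQ_{>0}$, with denominator $\lesssim Q$, such that $|\lambda-\lambda'|\lesssim Q^3\epsilon$.

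By Dirichlet's theorem, there are positive integers $l\leq\lceil4\lambda\rceil$ and $j$ such that $\xi=j\lambda-lr(n+1)$ satisfies $|\xi|\leq1/4$. Since $\lambda>1/2$, we have $j\lesssim r\lesssim Q$. If $\xi\geq0$, then \eqref{window} with $m=lr$ gives $\xi\leq lr\epsilon$.

If $\xi<0$, choose an integer $k\geq1$ with $\lambda+k\xi\in(1/4,1/2]$. Then
\[
 (kj+1)\lambda=klr(n+1)+\lambda+k\xi
\]
is a value of $v$. By \eqref{window} with $m=klr$, we must have $(klr+1)\epsilon>1/4$. Hence $|\xi|\leq\lambda/k\leq8\lambda lr\epsilon$. In both cases $\lambda'=lr(n+1)/j$ works.

\medskip
\emph{Step 3. Construction of $E$.} Take $h_1,\dots,h_n$ from Lemma \ref{indep}, and put $\lambda_i=v(h_i)$. By \eqref{lift}, there are $m_0\lesssim Q$ and $s_0,\dots,s_n\in H^0(X,m_0L)$ with the same initial forms as $1,h_1,\dots,h_n$. The initial forms of the $h_i$ are algebraically independent, so $v\in\Sigma_\lambda$. Step 2 gives $\lambda'\in\frac1q\bZ_{>0}^n$ with $q\lesssim Q^n$ and $\max_i|\lambda_i-\lambda_i'|\lesssim Q^3\epsilon$. Note that $m_0^nV\lesssim Q^{n-1}$.

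Choose an effective $D'\sim_\bQ L$ that contains the center of no member of $\Sigma_{\lambda'}$. Put $\Gamma=\frac n{n+1}D+\frac1{n+1}D'$. Then $A_{X,\Gamma}(v)\leq\epsilon$. By Lemma \ref{round}(2), some $v'\in\Sigma_{\lambda'}$ satisfies
\[
 A_X(v')-\frac n{n+1}v'(D)\lesssim Q^{n+2}\epsilon .
\]
Write $v'=\mu\ord_E$. The ramification index of $v'$ is at most $m_0^nV$, so $1/\mu\leq q\,m_0^nV\lesssim Q^{2n-1}$. Hence
\begin{equation}\label{small}
 a:=A_X(E)-\frac n{n+1}\ord_E(D)\lesssim Q^{3n+1}\epsilon .
\end{equation}
Put $A=A_X(E)$ and $u=(n/A)\ord_E$. The bound on the index of $K_X$ gives $A\geq1/(2Q)$. Therefore
\begin{equation}\label{uD}
 u(D)\geq n+1-\epsilon',\qquad\text{where }\epsilon\leq\epsilon'\lesssim Q^{3n+2}\epsilon .
\end{equation}
As $\kappa$ is small, both $a$ and $\epsilon'$ are at most $1/2$.

The non-klt locus of $(X,\frac{2n+1}{2n+2}D)$ contains $p$ and the center of $E$. It is connected by the Koll\'ar-Shokurov theorem \cite[Theorem 17.4]{kol92}, and $p$ is an isolated point of it. So it equals $\{p\}$. Thus $E$ is centered at $p$, and $(X,\frac n{n+1}D)$ is klt everywhere. Since $s_0$ does not vanish at $p$, Lemma \ref{round}(1) gives
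\[
 A\leq\frac1\mu\sum_i\lambda_i'\lesssim Q^{2n}.
\]

\emph{Step 4. The blow-up.} By \eqref{small}, $E$ has log discrepancy $a\in(0,1/2]$ for the klt pair $(X,\frac n{n+1}D)$. So it can be extracted \cite[Corollary 1.4.3]{bchm}. Passing to the ample model of $-E$ over $X$, we get a prime blow-up $\pi:Y\to X$ such that $(Y,\frac12E)$ is klt.

Let $w$ be a valuation of finite log discrepancy centered at a closed point $y\in E$. Then $w(E)\leq2A_Y(w)$, so
\[
 A_X(w)=A_Y(w)+(A-1)w(E)\leq(1+2A)A_Y(w).
\]
The volume of $w$ on $\cO_{X,p}$ is at most its volume on $\cO_{Y,y}$. It follows that $\hvol(p,X)\leq(1+2A)^n\hvol(y,Y)$. By (F3), the index of $E$ at $y$ is at most
\[
 I:=\lfloor(1+2A)^nQ\rfloor\lesssim Q^{2n^2+1}.
\]

\emph{Step 5. Nefness.} Put $P=\pi^*L-(1+\frac1n)AE$, and fix $y\in E$. Take $j\lesssim I^3$ and $h$ from Lemma \ref{free}. Let $m=rnj$. Then
\[
 (m+1)\epsilon'\lesssim Q^{6n^2+3n+6}\epsilon\leq\kappa,
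\]
so \eqref{lift} applies to $u$ and $m$.

The number $rA$ is an integer, and $h'=h^{r(n+1)A}$ satisfies $u(h')=m(n+1)$. Choose $s\in H^0(X,mL)$ with $u(s-h')>m(n+1)$. Near $y$, the divisor of $h'$ is $m(1+\frac1n)AE$, and $s/h'$ is a regular function equal to $1$ on $E$. Thus $\pi^*\dv s-m(1+\frac1n)AE$ is an effective divisor, $\bQ$-linearly equivalent to $mP$, that misses $y$.

It follows that $P$ is nonnegative on every curve meeting $E$. On the other curves it agrees with $\pi^*L$. So $P$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Consider any prime blow-up of $p$ such that $P=\pi^*L-(1+\frac1n)AE$ is nef, where $A=A_X(E)$. Then
\[
 0\leq(P^n)=V-\Big(1+\frac1n\Big)^n\hvol(\ord_E).
\]
Comparing with \eqref{liu}, we see that $\gamma=0$, that $(P^n)=0$, and that $\ord_E$ is a minimizer. In particular, (1) implies equality in \eqref{liu} and excludes (2).

Put $c_n=b_nn^{-nN}$. If (2) fails, Proposition \ref{main} gives such a blow-up with $Y$ klt. It remains to prove that $A=n$. The divisor $\pi^*L-tE$ is ample for $0<t<(1+\frac1n)A$. Hence $kP-K_Y$ is ample for $k\gg0$, and $P$ is semiample by the base point free theorem. Moreover, $P|_E$ is ample and $-(K_Y+E)\sim_\bQ P+(A/n)E$. Lemma \ref{conic} gives $A=n$.
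\end{proof}

\section{Maximal and almost maximal volume}\label{maxvol}

\subsection{The equality case}

\begin{proof}[Proof of Theorem \ref{equality}]
Take $Y$, $E$ and $P=\pi^*L-(n+1)E$ from the preceding proof. The divisor $E$ is a minimizer, so it is a Koll\'ar component by (F1).

Let $m$ be sufficiently divisible. The divisor $mP-E$ is negative on the general fiber of the fibration defined by $P$, so it has no sections. Also $mP-E-K_Y\sim_\bQ mP+\pi^*L-nE$ is ample, so $H^1(Y,mP-E)=0$. Hence
\[
 H^0(X,mL)\longrightarrow\cO_{X,p}/\fa_{>m(n+1)}(\ord_E)
\]
is an isomorphism. It respects the filtrations by $\ord_E$. Thus $\bigoplus_m\gr_EH^0(X,mL)$ is a Veronese subring of $(\gr_E\cO_{X,p})[z]$, and the Rees construction gives the test configuration. The last assertion now follows from \cite[Lemma 33]{liu18}.
\end{proof}

\subsection{Applications and examples}

\begin{proof}[Proof of Corollary \ref{cor}]
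The first assertion of (1) follows from Theorems \ref{mainthm} and \ref{equality}. At an ordinary double point, (F1) shows that the minimizer is the exceptional quadric, which has log discrepancy $n-1$. The local volume of $\bC^n/G$ is $n^n/|G|$ by \cite[Theorem 1.3]{xz21}. By the proof of \cite[Theorem 23]{liu18}, it is computed by a prime divisor of log discrepancy $n/|G\cap\bG_m|$. Uniqueness of the minimizer completes (1).

By \cite[Theorem 1.1]{oai26}, a singular klt point has local volume at most $2(n-1)^n$, with equality only for ordinary double points. So (2) follows from \eqref{liu} and (1).
\end{proof}

\begin{expl}\label{nogap}
For $k\geq2$, consider the threefold
\[
 X_k=\{x_0x_1=x_2^k+x_3^{2k-1}x_4\}\subset\bP(k,k,2,1,1).
\]
We have $-K_{X_k}=\cO(4)$ and $V=64/k$. Rescaling $x_4$ gives a $\bQ$-Gorenstein degeneration to $\{x_0x_1=x_2^k\}\cong\bP^3/\mu_k$, which is K\"ahler-Einstein. By openness of K-semistability \cite{blx22}, $X_k$ is a K-semistable $\bQ$-Fano variety.

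At $p=[0:0:0:0:1]$ the singularity is $x_0x_1=x_2^k+x_3^{2k-1}$. The singularity $x_0x_1=x_2^a+x_3^b$ has a Ricci-flat K\"ahler cone metric when $a<2b$ and $b<2a$ \cite{cs19}. In that case the weights $(ab,ab,2b,2a)$ compute the local volume \cite{ll19}, which is $4(a+b)^3/(ab)^2$. We get
\[
 \hvol(p,X_k)=\frac{4(3k-1)^3}{k^2(2k-1)^2}\sim\frac{27}{k},\qquad\gamma=\frac{9k-4}{4(3k-1)^3}\sim\frac1{12k^2}.
\]
So there is no uniform gap in \eqref{liu}, and for $n=3$ Theorem \ref{mainthm} fails with any exponent less than $2$.
\end{expl}

\section{The optimal constant for a class of singularities}\label{cones}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem \ref{two}]
The divisor $E$ is a K-semistable Koll\'ar component. In the notation of Section \ref{restr}, (F1) gives $\hvol(p,X)=A^n(H^{n-1})$. Write $H=aH_0$, where $H_0$ is the ample generator of $\mathrm{Pic}(E)$. Then $-K_E\sim_\bQ aAH_0$, and \eqref{bj} gives
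\begin{equation}\label{index}
 4aA\leq n.
\end{equation}
We assume $V\geq2\,\hvol(p,X)$ and prove that equality holds.

\medskip
\emph{Step 1. The base locus at $t=A$ is small.} Suppose that $g(A)\leq1/4$. Take $b=A\big(1+\frac3{2(n+1)}\big)$ in \eqref{moment}, and use $g\leq1$ on $(0,A)$ and $g\leq1/4$ on $[A,b]$. This gives
\[
 \frac{V}{\hvol(p,X)}\leq\frac34\cdot\frac53+\frac14\cdot\frac23\Big(\frac bA\Big)^{n+1}\leq\frac54+\frac{e^{3/2}}6<2,
\]
a contradiction. So $g(A)>1/4$ and $T>A$. By Lemma \ref{tail}(2),
\begin{equation}\label{half}
 \nu_A(B)<2S(B)\leq\tfrac12A_E(B)\qquad\text{for every prime divisor }B\text{ over }E.
\end{equation}

\emph{Step 2. Minimal models.} Note that $L_A\sim_\bQ-(K_Y+E)$. Take $D_Y$ from Lemma \ref{adj}, with $t=A$ and $\lambda=1$. Write $L_A\sim_\bQ M+M'$, with $M$ ample and $M'\geq0$ not containing $E$. For small rational $\epsilon>0$, put $\Gamma=(1-\epsilon)D_Y+\epsilon M'$. Then $(Y,E+\Gamma)$ is plt near $E$, and $-(K_Y+E+\Gamma)$ is ample. By connectedness, its non-klt locus is $E$. So $Y$ is of Fano type. After adding a general ample divisor to $\Gamma$, we may assume that $K_Y+E+\Gamma\sim_\bQ0$.

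Replace $Y$ by a small $\bQ$-factorialization. This changes nothing near $E$, and makes $Y$ a Mori dream space \cite[Corollary 1.3.2]{bchm}. So there are rational numbers $A=t_0<\dots<t_l=T$ and birational contractions $Y\dashrightarrow Y_j$ to $\bQ$-factorial varieties with the following property. Let $L_{t,j}$ be the pushforward of $L_t$, and let $\alpha:Z\to Y$, $\beta:Z\to Y_j$ be a common log resolution. For rational $t\in[t_{j-1},t_j]$, the divisor $L_{t,j}$ is semiample, and
\[
 F_t=\alpha^*L_t-\beta^*L_{t,j}
\]
is effective and $\beta$-exceptional. We use this formula to define $F_t$, as an affine function, for all $t$.

The divisor $E$ is not contracted on $Y_j$, because $\vol(L_t)$ is strictly decreasing on $(0,T)$. Let $E_j\subset Y_j$ and $\tilde E\subset Z$ be its transforms. The contraction is crepant for $K_Y+E+\Gamma$, so $(Y_j,E_j)$ is plt.

\medskip
\emph{Step 3. Computation of $g$.} Let $B$ be a prime divisor on $E_j$, and let $q$ be the Cartier index of $E_j$ at its generic point. The different has coefficient $1-1/q$ along $B$ \cite[Proposition 16.6]{kol92}. We have $F_A=\beta^*(K_{Y_j}+E_j)-\alpha^*(K_Y+E)$, so adjunction gives
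\[
 \ord_B(F_A|_{\tilde E})=A_E(B)-\frac1q.
\]
For rational $t\in(t_{j-1},t_j)$ we have $\nu_t(B)=\ord_B(F_t|_{\tilde E})$. Convexity of $\nu_t(B)$ then yields $\nu_A(B)\geq A_E(B)-1/q$. By \eqref{half}, $A_E(B)<2/q$. Since $E$ is smooth, $q=1$ and $B$ is a divisor on $E$.

Thus $E\dashrightarrow E_j$ is a birational contraction. As $E$ has Picard number one, the strict transform of an ample divisor on $E_j$ is ample. By the negativity lemma, $E\dashrightarrow E_j$ is an isomorphism.

Now $F_t=F_A+(t-A)(\beta^*E_j-\alpha^*E)$. For every prime divisor $B\subset E$ we have $\ord_B(F_A|_{\tilde E})=0$, and both $E$ and $E_j$ are Cartier at the generic point of $B$. Therefore, on the $j$-th interval,
\[
 \sum_{B\subset E}\nu_t(B)B=(t-A)G,\qquad L_{t,j}|_{E_j}\sim_\bQ tH-(t-A)G,
\]
where $G\geq0$ is an \emph{integral} divisor. Comparing at $t=t_j$ shows that $G$ is independent of $j$. Write $G\sim_\bQ(1+\mu)H$, where $\mu\in\frac1a\bZ$. Then
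\[
 t^{n-1}g(t)=\big(A-\mu(t-A)\big)^{n-1}\qquad(A<t<T),
\]
with $A-\mu(t-A)>0$ on this interval. By monotonicity, $g=1$ on $(0,A]$.

Put $\tau=T-A$. If $A-\mu\tau>0$, then $L_{T,l}$ is semiample, is not big, and is ample on $E_l$. Since $-(K_{Y_l}+E_l)\sim_\bQ L_{T,l}+\tau E_l$, Lemma \ref{conic} applies. We conclude that
\begin{equation}\label{end}
 \mu\tau=A\qquad\text{or}\qquad\tau=1.
\end{equation}

\emph{Step 4. Conclusion.} If $\mu\geq1$, then \eqref{mass} gives $V\leq2A^n(H^{n-1})$, as required. Suppose that $\mu<1$, so that $\mu\leq\sigma:=1-1/a$. Inequality \eqref{moment} with $b=A$ becomes
\begin{equation}\label{last}
 \int_0^{\tau/A}x(1-\mu x)^{n-1}\,dx\leq\frac1{n(n+1)}.
\end{equation}
If $\mu\tau=A$, the left side is $\mu^{-2}/(n(n+1))$, which is too large. So $\tau=1$ by \eqref{end}, and $\tau/A\geq4a/n$ by \eqref{index}.

If $a=1$, then $\mu\leq0$ and the left side of \eqref{last} is at least $8/n^2$, again too large. If $a\geq2$, put $k=4(a-1)$. Then $(1+k)e^{-k}<1/a$, and the left side is at least
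\[
 \int_0^{4a/n}x(1-\sigma x)_+^{n-1}\,dx=\frac{1-(1+k)(1-k/n)_+^n}{\sigma^2\,n(n+1)}>\frac1{\sigma\,n(n+1)}.
\]
This also contradicts \eqref{last}.
\end{proof}

\subsection{Sharpness}

The varieties in the next example are contractions of the Casagrande-Druel varieties, whose K-stability is studied in \cite{cd}.

\begin{expl}\label{double}
Let $E$ be a Fano manifold of dimension $n-1$ and Picard number one with $\delta(E)\geq4$. Let $H$ be an ample Cartier divisor, with $-K_E\sim_\bQ AH$, and put $R=\bigoplus_kH^0(E,kH)$. Suppose that $f\in R_2$ defines a smooth divisor $G$. Let
\[
 X=\Proj R[u,w]/(uw-f),\qquad\deg u=\deg w=1.
\]
The charts $u\neq0$ and $w\neq0$ are copies of the cone $\Spec R$, and $X$ is smooth away from their vertices. We have $-K_X\sim_\bQ A\,\cO(1)$. At either vertex $p$, therefore,
\[
 ((-K_X)^n)=2A^n(H^{n-1})=2\,\hvol(p,X).
\]

We check that $X$ is K-semistable. Let $\bG_m$ act on $(u,w)$ with weights $(-1,1)$. It suffices to test invariant divisorial valuations \cite{zhu21}. The Futaki character vanishes, by the symmetry $u\leftrightarrow w$. So $A_X-S$ is unchanged by twisting with the action \cite{li22}. Hence we need only test the valuations on $R$ given by $v_B(\sum f_k)=\min_k\ord_B(f_k)$, where $B$ is a prime divisor over $E$. They satisfy $A_X(v_B)=A_E(B)$.

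The space $H^0(X,\cO(m))$ is the direct sum of the $u^jR_{m-j}$ for $j\geq0$ and the $w^jR_{m-j}$ for $j\geq1$. On the chart $u=1$ we have $w=f$. Averaging over these summands gives
\[
 S(v_B)=\frac n{n+1}S(B)+\frac A{2(n+1)}\ord_B(G)\leq\Big(\frac14+\frac18\Big)A_E(B).
\]
Here we used \eqref{index} and the fact that $(E,G)$ is log canonical. So $X$ is K-semistable.
\end{expl}

\begin{expl}\label{covers}
Let $E\to\bP^{n-1}$ be the double cover branched along a smooth hypersurface of degree $2k$, where $7n/8\leq k<n$. Let $H$ be the pullback of $\cO(1)$. Then $E$ has Picard number one and $-K_E=(n-k)H$. The cone over $(E,H)$ is the hypersurface singularity mentioned in the introduction.

For $x\in E$, the preimage $\Pi$ of a general plane through the image of $x$ is a smooth surface, cut out by members of $|H|$. Abban and Zhuang \cite[Theorem 3.1]{az23} proved that the local stability threshold then satisfies $\delta_x(H)\geq n\,\epsilon_x(H|_\Pi)/(H^{n-1})$. As $H$ is ample and globally generated, the Seshadri constant is at least $1$. Hence
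\[
 \delta(E)\geq\frac{n}{2(n-k)}\geq4.
\]
So Theorem \ref{two} and Example \ref{double} apply, in every dimension $n\geq8$.
\end{expl}

\end{document}
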